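\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Chunking Tasks on a Global Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breaking work into chunks helps a procrastinator, but nobody wants an endless to-do list. How many chunks are really needed? We study this question in the chunking model of Halpern and Saraf. They showed that a linear number of chunks on \emph{each edge} of an $n$-vertex task graph keeps a present-biased agent's cost within a constant factor of optimal. They also conjectured that, in the worst case, a global budget of chunks does asymptotically no better than when it is spread evenly over the edges. We disprove this conjecture. With $K$ cuts in the \emph{whole graph}, the cost ratio can be held to $\exp(1+\gamma n/(K+1))$, where $\gamma$ is an explicit constant that depends only on the bias and cannot be improved. Thus $\varepsilon n$ cuts in total give a constant ratio, for any fixed $\varepsilon>0$. For $K<n$, we determine the worst-case ratio up to a factor logarithmic in that ratio. For $K\ge n$, we determine its distance from $1$ up to a constant factor. Finally, we give a single chunking that protects all agents of bounded bias at once.
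\end{abstract}

\section{Introduction}

An instructor can split a project into steps, and an app can do the same for a to-do list. Either can suggest only so many steps before the suggestions are ignored. How much can a few well-placed steps achieve?

We ask this in the model of present bias due to Kleinberg and Oren \cite{KO}. An agent walks from $s$ to $t$ in a weighted acyclic graph. At every vertex they plan a cheapest route, but they inflate the cost of its first edge by a factor $b>1$. Their \emph{cost ratio} is what they end up paying divided by the cost of the shortest path. On $n$ vertices this ratio is at most $b^n$, and the graphs known as \emph{fans} show that the base $b$ is correct \cite{KO,Tang}.

Halpern and Saraf \cite{HS} let a task designer split edges into chunks. Write
\[
q=1-\frac1b,\qquad \beta_k=\frac1{1-q^k},
\]
so that $b=\beta_1>\beta_2>\cdots$ and $\beta_k\to1$. They proved that with $k$ chunks allowed on every edge, the worst-case cost ratio is at most $\beta_k^n$, and that fans make this tight. They concluded that $O(n)$ chunks per edge give a constant ratio. Their formula in fact gives this with $O(\log n)$ chunks per edge. Since only the agent's path has to be chunked, $O(n\log n)$ chunks in total then suffice. To our knowledge this was the best available guarantee. With $O(n)$ chunks in total, the same argument gives only an exponential bound.

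For a global budget of $k$ chunks on a graph with $m$ edges, they gave an efficient algorithm for the optimal chunking, but left its worst-case performance open. They conjectured \cite[Section 5]{HS} that the bound obtained by giving $k/m$ chunks to each edge is asymptotically tight.

We show that the designer can do far better. It is convenient to count \emph{cuts}, so that splitting an edge into $k$ chunks uses $k-1$ cuts. Let $R_b(n,K)$ be the worst cost ratio over graphs with at most $n$ vertices, after the best use of $K$ cuts. Throughout, constants in $O$, $\Omega$ and $\Theta$ depend only on $b$. For $K<n$ we prove
\begin{equation}\label{eq:small}
\Omega\!\left(\frac{e^{n/\mu(K+1)}}{\min\{K+1,\ n/(K+1)\}}\right)\ \le\ R_b(n,K)\ \le\ e^{1+n/\mu(K+1)}.
\end{equation}
Here $\mu$ is an explicit function with $\mu(J)=J/\gamma+O(1)$, where $\gamma=\max_k k\ln\beta_k$. When $b\le2$, the upper bound is simply $e\cdot b^{n/(K+1)}$: one cut takes the square root of the worst case, two cuts take the cube root, and so on. For $K\ge n\ge 3$ we prove
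\begin{equation}\label{eq:large}
R_b(n,K)=1+\Theta\!\left(\Big(\frac1n+\frac nK\Big)\,q^{K/\lfloor (n-1)/2\rfloor}\right).
\end{equation}
In particular, a constant ratio can be guaranteed exactly when $K=\Omega(n)$, and a polynomial ratio exactly when $K=\Omega(n/\log n)$. The two sides of \eqref{eq:small} agree up to a constant factor when $K=O(1)$ or $K=\Omega(n)$. In between they differ by a factor $O(\log R_b(n,K))$, which we have not been able to remove.

Chunking goes back to Kleinberg and Oren \cite{KO}, who solved the case of a single edge. Other work gives the designer different tools. Belova et al.\ \cite{B24,B26} study the complexity of guiding an agent with a limited number of edge deletions and additions. Albers and Kraft \cite{AK} design penalties when the bias is uncertain, and Gravin et al.\ \cite{GILP} bound the cost ratio when the bias is redrawn at each step. Closest to our method, Kleinberg, Oren and Raghavan \cite[Section 4.2]{KOR} use a pigeonhole argument over geometric scales to limit the number of edges deleted for a sophisticated agent. Our proofs of Theorems \ref{thm:upper} and \ref{thm:many} use a continuous form of this standard device, averaging over the logarithm of a threshold.

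Section 2 fixes the model, and Section 3 collects what we need about a single edge. In Section 4 we treat small budgets, prove \eqref{eq:small}, and refute the conjecture. In Section 5 we treat large budgets and prove \eqref{eq:large}. In Section 6 we drop the assumption that the designer knows the agent's bias.

\section{Chunking Model}

A \emph{task graph} is a directed acyclic graph with nonnegative edge costs $c(u,v)$, a start $s$, and a target $t$ that is reachable from every vertex. Let $d(v)$ be the cost of a shortest path from $v$ to $t$. We assume $d(s)>0$. The \emph{perceived cost} of an edge $(u,v)$ is $b\,c(u,v)+d(v)$. At each vertex the agent takes an outgoing edge of least perceived cost.

Following \cite{HS}, a \emph{$k$-chunking} of $(u,v)$ replaces it by a path $u=u_1,u_2,\dots,u_{k+1}=v$ whose nonnegative costs sum to $c(u,v)$. Each new vertex $u_2,\dots,u_k$ also receives a copy of every other original edge $(u,z)$, at its original cost. So an agent who has started on the chunks may still leave. Chunking does not change $d$ at any original vertex.

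We use three conventions. First, the copied edges are not themselves chunked. This matters only when two edges out of one vertex are chunked, which our upper bounds never do. Second, ties are broken by a fixed rule, so at a vertex with no chunked outgoing edge the agent acts as in the original graph. No other property of the rule is used. Third, the budget counts cuts. A chunking with $K$ cuts has at most $2K$ chunks on its chunked edges, so counting those chunks instead changes the budget by at most a factor of two.

Formally, $R_b(n,K)$ is the supremum, over task graphs with at most $n$ vertices, of the least cost ratio achievable with at most $K$ cuts.

\section{Chunking a Single Edge}

The first lemma is due to Halpern and Saraf \cite[Theorem 1 and Corollary 1]{HS}. We include a short proof.

\begin{lemma}\label{lem:edge}
Let $(u,w)$ be an edge of cost $x$ with $d(u)=x+d(w)$.
\begin{enumerate}
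\item[(a)] It has a $k$-chunking in which every chunk has perceived cost $\beta_kx+d(w)$.
\item[(b)] If it is split into at most $k$ chunks, some chunk has perceived cost at least $\beta_kx+d(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a $k$-chunking, let $y_i$ be the total cost of chunks $i,\dots,k$, so $y_1=x$ and $y_{k+1}=0$. Leaving the chunks costs at least $d(u)$, so $d(u_i)=y_i+d(w)$. Chunk $i$ therefore has perceived cost $p_i+d(w)$, where
\[
p_i=b(y_i-y_{i+1})+y_{i+1}=b(y_i-qy_{i+1}).
\]
Taking $y_i=\beta_kx(1-q^{k+1-i})$ gives $p_i=\beta_kx$ for all $i$, which proves (a). For any $k$-chunking we have $\sum_iq^{i-1}p_i=bx$ and $\sum_iq^{i-1}=b/\beta_k$, so some $p_i$ is at least $\beta_kx$. Since $\beta_k$ decreases in $k$, this proves (b).
\end{proof}

For each vertex $u\ne t$, let $a(u)$ be the vertex that the agent moves to in the original graph. Fix a successor $w(u)$ of $u$ on a shortest path to $t$, and put $c_u=c(u,w(u))$. Define the \emph{loss} and the \emph{slack} at $u$ by
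\[
\ell_u=c(u,a(u))+d(a(u))-d(u),\qquad \sigma_u=b\,c(u,a(u))+d(a(u))-d(u).
\]
The agent weakly prefers $a(u)$ to $w(u)$, so $0\le\ell_u\le\sigma_u\le(b-1)c_u$.

Call $u$ \emph{tempting} if $\ell_u>0$. For a tempting vertex, let $k_u$ be the least $k\ge1$ with $(\beta_{k+1}-1)c_u<\sigma_u$. To \emph{push} at $u$ is to give $(u,w(u))$ the $(k_u+1)$-chunking of Lemma \ref{lem:edge}(a), and to chunk no other edge out of $u$.

\begin{lemma}\label{lem:push}
Pushing at a tempting vertex $u$ uses $k_u$ cuts and makes the agent go from $u$ to $w(u)$. Moreover,
\begin{equation}\label{eq:slack}
\ell_u\le\sigma_u\le(\beta_{k_u}-1)c_u.
\end{equation}
\end{lemma}

\begin{proof}
Every chunk has perceived cost $d(u)+(\beta_{k_u+1}-1)c_u<d(u)+\sigma_u$. Every other edge available along the way has perceived cost at least $d(u)+\sigma_u$. So the agent completes the chunks. Inequality \eqref{eq:slack} follows from the minimality of $k_u$ if $k_u>1$, and from $\sigma_u\le(b-1)c_u$ if $k_u=1$.
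\end{proof}

In Sections 4 and 5, the designer only pushes. The agent then follows a path $P$ of the original graph, going to $w(u)$ from pushed vertices and to $a(u)$ from all others. Call a tempting vertex of $P$ that is not pushed a \emph{lapse}. Telescoping $d$ along $P$ gives
\begin{equation}\label{eq:cost}
\operatorname{cost}(P)=d(s)+\sum_{\text{lapses }u}\ell_u.
\end{equation}

\section{The Cost Ratio with a Small Budget}

Let $g_k=\ln\beta_k$. By \eqref{eq:slack}, a vertex that takes $k$ cuts to push has $\ln(1+\ell_u/c_u)\le g_k$. Such vertices are expensive to fix when $k$ is large, but each one does little harm. Two quantities capture this tradeoff:
\[
\gamma=\max_{k\ge1}kg_k,\qquad
\mu(J)=\min\Big\{\sum_i\frac1{g_{k_i}}\ :\ k_1,k_2,\ldots\ge1,\ \sum_ik_i\ge J\Big\}.
\]
The minimum is over finite lists of integers. Both extrema exist because $g_k$ decreases exponentially. Let $k^*$ attain $\gamma$. For integers $J\ge1$ and $A\ge0$,
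\begin{equation}\label{eq:mu}
\frac J\gamma\le\mu(J)\le\min\Big\{\frac{J+k^*}\gamma,\ \frac J{\ln b}\Big\},\qquad \mu(J+A)\le\mu(J)+\frac A{\ln b}.
\end{equation}
The lower bound holds because $1/g_k\ge k/\gamma$. The upper bounds come from using copies of $k^*$ or of $1$. If $b\le2$, then $(1-q^k)^k\ge1-kq^k\ge1-q$, so $\gamma=\ln b$ and $\mu(J)=J/\ln b$.

\subsection{Where to cut}

The idea is to fix a scale $\eta$, push at vertices that are large on this scale, and let the agent lapse at those that are small. Each vertex makes trouble only for a short range of scales, so some scale is good.

\begin{theorem}\label{thm:upper}
For all $n\ge2$ and $K\ge0$,
\[
R_b(n,K)\le\exp\Big(1+\frac n{\mu(K+1)}\Big)\le\exp\Big(1+\frac{\gamma n}{K+1}\Big).
\]
\end{theorem}

\begin{proof}
Rescale costs so that $d(s)=1$, and write $\mu=\mu(K+1)$. Give each tempting vertex the weight $W_u=1/g_{k_u}$. By the definition of $\mu$, pushing at vertices of total weight less than $\mu$ uses at most $K$ cuts.

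For $\eta>0$ and tempting $u$, define
\[
f_u(\eta)=\min\Big\{W_u,\frac{c_u+\ell_u}\eta\Big\}-\min\Big\{W_u,\frac{c_u}\eta\Big\}\ \ge\ 0.
\]
Let $F(\eta)=\sum_uf_u(\eta)$, summing over all tempting vertices of the graph.

Build the agent's path $P$ starting from $s$, and push at a tempting vertex $u$ of $P$ exactly when $c_u+\ell_u>\eta W_u$. At a pushed vertex we have $W_u\le f_u(\eta)+c_u/\eta$. At a lapse we have $\ell_u=\eta f_u(\eta)$. By \eqref{eq:cost},
\[
\operatorname{cost}(P)=1+\eta\sum_{\text{lapses}}f_u(\eta).
\]
The costs $c_u$ of the pushed vertices are part of $\operatorname{cost}(P)$, so
\[
\sum_{\text{pushed}}W_u\le\sum_{\text{pushed}}f_u(\eta)+\frac{\operatorname{cost}(P)}\eta\le F(\eta)+\frac1\eta.
\]
Thus, with $Z(\eta)=F(\eta)+1/\eta$, the pushed vertices have total weight at most $Z(\eta)$, and the agent pays at most $\eta Z(\eta)$.

It remains to choose $\eta$. Since $f_u(\eta)=\eta^{-1}\int_{c_u}^{c_u+\ell_u}\mathbf 1[z<\eta W_u]\,dz$, exchanging the order of integration gives
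\[
\int_0^\infty f_u(\eta)\frac{d\eta}\eta=\int_{c_u}^{c_u+\ell_u}\frac{W_u}z\,dz=W_u\ln\Big(1+\frac{\ell_u}{c_u}\Big)\le1,
\]
where the last step is \eqref{eq:slack}. Let $\rho=e^{1+n/\mu}$. If $Z(\eta)\ge\mu$ for every $\eta\in[1/\mu,\rho/\mu]$, then
\[
n\ \ge\ \int_{1/\mu}^{\rho/\mu}F(\eta)\frac{d\eta}\eta\ \ge\ \int_{1/\mu}^{\rho/\mu}\Big(\mu-\frac1\eta\Big)\frac{d\eta}\eta\ >\ \mu\ln\rho-\mu\ =\ n,
\]
a contradiction. So some $\eta\le\rho/\mu$ has $Z(\eta)<\mu$. For this $\eta$ we use at most $K$ cuts, and the agent pays less than $\rho$. The second inequality of the theorem follows from \eqref{eq:mu}.
\end{proof}

Theorem \ref{thm:upper} refutes the conjecture of \cite{HS}. Consider a budget large enough to split each of the $m\ge n-1$ edges in two. The conjectured worst case is exponential, namely $\beta_2^n$. But this budget pays for $m$ cuts, so the true worst case is at most the constant $e^{1+\gamma}$.

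\subsection{Chains of fans}

A single fan is a poor lower bound for a global budget, because the designer can spend every cut on its first exit. We instead put several fans in series.

An \emph{$(L,\theta)$-fan} has vertices $v_0,\dots,v_L$ and an end vertex $z$. It has edges $(v_j,v_{j+1})$ of cost $0$ and \emph{exits} $(v_j,z)$ of cost $\theta^j$. In a \emph{chain} of fans, the end of each fan is the vertex $v_0$ of the next. The next lemma extends the analysis of a single fan in \cite[Section 5]{HS}.

\begin{lemma}\label{lem:chain}
Let $k_1,\dots,k_p\ge1$ and $L_1,\dots,L_p\ge0$ be integers with $1+\sum_i(L_i+1)\le n$. Then
\[
R_b(n,K)\ \ge\ \min_S\ \frac1p\Big(|S|+\sum_{i\notin S}\beta_{k_i}^{L_i}\Big),
\]
where $S$ ranges over the subsets of $\{1,\dots,p\}$ with $\sum_{i\in S}k_i\le K$.
\end{lemma}

\begin{proof}
Take a chain whose $i$th member is an $(L_i,\theta_i)$-fan with $1<\theta_i<\beta_{k_i}$. It has at most $n$ vertices, its shortest path costs $p$, and $d(v_j)=\theta_i^j+d(z)$ within fan $i$. Fix a chunking with at most $K$ cuts. Let $S$ be the set of $i$ such that fan $i$ receives at least $k_i$ cuts. The agent pays at least $1$ in every fan.

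Now let $i\notin S$, so every edge of fan $i$ has at most $k_i$ chunks, and let $j<L_i$. At $v_j$, and at every new vertex on an edge out of $v_j$, there is a zero-cost step toward $v_{j+1}$. Its perceived cost is at most $\theta_i^{j+1}+d(z)$. To reach $z$ without visiting $v_{j+1}$, the agent must take either an unchunked copy of the exit or all of its chunks. By Lemma \ref{lem:edge}(b), either way includes a step of perceived cost at least
\[
\beta_{k_i}\theta_i^j+d(z)>\theta_i^{j+1}+d(z).
\]
So the agent goes on to $v_{j+1}$, and eventually pays $\theta_i^{L_i}$. Letting each $\theta_i$ tend to $\beta_{k_i}$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm:lower}
For $n\ge2$ and $0\le K<n$,
\[
R_b(n,K)=\Omega\!\left(\frac{e^{n/\mu(K+1)}}{\min\{K+1,\ n/(K+1)\}}\right).
\]
\end{theorem}

To prove this, we apply Lemma \ref{lem:chain} with slightly more fans than the designer can afford to fix, sized so that they all do about the same harm. The calculation is in the appendix.

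\begin{corollary}
Let $K=K(n)$ and $n\to\infty$.
\begin{enumerate}
\item[(a)] $R_b(n,K)$ is bounded if and only if $K=\Omega(n)$.
\item[(b)] $R_b(n,K)$ is polynomially bounded if and only if $K=\Omega(n/\log n)$.
\item[(c)] If $K\to\infty$ and $K=o(n)$, then $\ln R_b(n,K)=(\gamma+o(1))\,n/K$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $x=n/(K+1)$. By the two theorems and \eqref{eq:mu}, we always have $\ln R_b(n,K)\le\gamma x+1$, and for $K<n$ we have $\ln R_b(n,K)\ge x\ln b-\ln x-O(1)$. This gives (a) and (b). For (c), use the two theorems together with $\mu(K+1)=(K+1)/\gamma+O(1)$.
\end{proof}

\section{The Cost Ratio with a Large Budget}

Once $K\ge n$, the cost ratio is bounded, and we want to know how quickly it approaches $1$. Let $n\ge3$ and $M=\lfloor(n-1)/2\rfloor$, so that $n\le2M+2$.

\begin{theorem}\label{thm:large}
For $K\ge n\ge3$,
\[
R_b(n,K)-1=\Theta\!\left(\Big(\frac1n+\frac nK\Big)q^{K/M}\right).
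\]
\end{theorem}

Why is the exponent about $2K/n$, rather than $K/n$? A vertex that is expensive to push needs a second vertex, off the agent's path, to tempt the agent toward. Several vertices can share the same second vertex, but then their costs in cuts telescope. The following lemma makes this precise.

\begin{lemma}\label{lem:large}
Let $C=3+3\ln(4/q)$ and $y\ge1$. Every task graph with at most $n$ vertices has a chunking that uses at most $M(y+C)/\ln(1/q)$ cuts and has cost ratio at most $1+2e^{-y}(1/M+1/y)$.
\end{lemma}

\begin{proof}
Rescale so that $d(s)=1$, and let $\lambda_i=M^{-1}e^{-y(1+i/M)}$ for $i\ge0$. Build the agent's path $P$ starting from $s$. On reaching a tempting vertex $u$ after $i$ lapses, push if $\ell_u>\lambda_{\lfloor i/2\rfloor}$, and otherwise allow a lapse. Let $r$ be the final number of lapses, and let $j=\lfloor r/2\rfloor$. The thresholds only decrease, so for every pushed vertex $u$,
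\begin{equation}\label{eq:tol}
\sigma_u>\lambda_j,\qquad\text{and}\qquad\sigma_u>\ell_v\ \text{ for every lapse $v$ after $u$}.
\end{equation}
By \eqref{eq:cost} and the inequality $1/(1-e^{-x})\le1+1/x$,
\[
\operatorname{cost}(P)\le1+2\sum_{i\ge0}\lambda_i\le1+2e^{-y}\Big(\frac1M+\frac1y\Big)<3.
\]

We now count cuts. For a pushed vertex $u$, let $h_u$ be the largest value of $d$ among the vertices of $P$ after $u$. Split $c_u=\pi_u+\tau_u$, where $\pi_u=\max\{0,d(u)-h_u\}$. Thus $\pi_u$ is the progress at $u$ that is never undone, and $\tau_u$ is the length of the interval
\[
I_u=\big(d(w(u)),\ \min\{d(u),h_u\}\big).
\]
Inequality \eqref{eq:slack} rearranges to $q^{-k_u}\le1+c_u/\sigma_u$. Hence
\begin{equation}\label{eq:split}
k_u\ln\frac1q\ \le\ \ln\Big(1+\frac{\pi_u}{\sigma_u}\Big)+\frac{\tau_u}{\sigma_u}.
\end{equation}
We bound the sums of the two terms separately.

\paragraph{Progress that is undone.} Fix a real number $x$. For each pushed $u$ with $x\in I_u$, let $v$ be the first vertex of $P$ after $u$ whose successor on $P$ has $d$-value above $x$. It exists because $d(w(u))<x<h_u$. Only a lapse can increase $d$, and it does so by at most its loss. So $v$ is a lapse with $d(v)\le x<d(v)+\ell_v$.

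Different vertices $u$ give different lapses $v$. Indeed, a later pushed vertex $u'$ with $x\in I_{u'}$ has $d(u')>x$, so it comes after $v$. By \eqref{eq:tol},
\[
\sum_{\text{pushed }u}\frac{\mathbf 1[x\in I_u]}{\sigma_u}\le\sum_{\text{lapses }v}\frac{\mathbf 1[d(v)\le x<d(v)+\ell_v]}{\ell_v}.
\]
Integrating over $x$ gives $\sum_u\tau_u/\sigma_u\le r$.

\paragraph{Progress that lasts.} Call a pushed vertex \emph{heavy} if $\pi_u>2\sigma_u/q$. Any other pushed vertex has $\ln(1+\pi_u/\sigma_u)\le\ln(4/q)$.

Let $u$ be heavy. Since $(b-1)c(u,a(u))=\sigma_u-\ell_u$ and $b-1\ge q$, we have $c(u,a(u))\le\sigma_u/q<\pi_u/2$. Therefore
\[
d(a(u))\ \ge\ d(u)-c(u,a(u))\ >\ h_u+\pi_u/2.
\]
This has two consequences. First, $a(u)$ is not on $P$: it is not after $u$ by the definition of $h_u$, and not before $u$ by acyclicity. Second, if $u'$ is a later heavy vertex with $a(u')=a(u)$, then
\[
\sigma_{u'}\ge d(a(u))-d(u')>\pi_u/2.
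\]

Group the heavy vertices by the value of $a(\cdot)$. For a group $u_1,\dots,u_p$, listed in path order, the second consequence gives
\[
\prod_{i=1}^p\Big(1+\frac{\pi_{u_i}}{\sigma_{u_i}}\Big)\le\prod_{i=1}^p\frac{2\pi_{u_i}}{\sigma_{u_i}}\le4^p\,\frac{\pi_{u_p}}{\sigma_{u_1}}\le4^p\,\frac{\pi_{u_p}}{\lambda_j}.
\]
Since $\ln x\le x$, the logarithm of this is at most $p\ln4+M\pi_{u_p}+y(1+j/M)$.

Suppose there are $N$ groups. Each accounts for its own vertex off $P$ and at least one pushed vertex on $P$. Counting the lapses and $t$ as well gives $2N+r+1\le n\le2M+2$, so $N\le M-j$. Hence
\[
Ny(1+j/M)\le(M-j)(1+j/M)\,y\le My.
\]
Also, $\sum_u\pi_u\le\operatorname{cost}(P)<3$.

\medskip
Now sum \eqref{eq:split} over the pushed vertices. There are at most $n-1\le3M$ pushed vertices and lapses together, and $\ln(4/q)>1$. We obtain
\[
\ln\frac1q\sum_{\text{pushed}}k_u\ \le\ r+\#\{\text{pushed}\}\cdot\ln\frac4q+3M+My\ \le\ M(y+C).\qedhere
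\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Note that $n/4\le M\le n/2$. For the upper bound, put $y=(K/M)\ln(1/q)-C$. If $y\ge1$, Lemma \ref{lem:large} uses at most $K$ cuts. Its bound has the required form, because
\[
e^{-y}=e^Cq^{K/M}\qquad\text{and}\qquad\frac1y\le\frac{1+C}{y+C}=O\Big(\frac MK\Big).
\]
If $y<1$, then $K/M=O(1)$ and the claim is just that $R_b(n,K)=O(1)$. This holds by Theorem \ref{thm:upper}.

For the lower bound, apply Lemma \ref{lem:chain} with $p=M$, with every $L_i=1$, and with every $k_i$ equal to $k=\lfloor K/M\rfloor+2$. Any allowed set has $|S|\le K/k\le MK/(K+M)$. So at least $\max\{1,M^2/(K+M)\}$ fans lie outside $S$. Since $\beta_k-1\ge q^k\ge q^{2+K/M}$,
\[
R_b(n,K)-1\ \ge\ \max\Big\{\frac1M,\ \frac M{K+M}\Big\}\,q^{2+K/M}.\qedhere
\]
\end{proof}

\section{Chunking for Many Agents}

So far the designer has known the agent's bias. Halpern and Saraf optimize for two types of agents, and ask about arbitrarily many types or a continuous distribution of biases \cite[Sections 6 and 7]{HS}. We do not solve that optimization problem, but we can give a worst-case guarantee for all types at once. Let $\Gamma=\sum_{k\ge1}g_k$, which is finite and depends only on $b$.

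\begin{theorem}\label{thm:many}
Every task graph with $n$ vertices has a single chunking with at most $K$ cuts under which every agent with bias in $[1,b]$ has cost ratio at most
\[
2n\exp\Big(\frac{\Gamma n}{K+1}\Big).
\]
This holds even if the bias varies within $[1,b]$ from step to step.
\end{theorem}

\begin{proof}
Rescale so that $d(s)=1$, and fix $h>1$. For every $u\ne t$ with $d(u)<h$, take the least $k\ge1$ with $\beta_kd(u)<h$. Give $(u,w(u))$ the $k$-chunking of Lemma \ref{lem:edge}(a), designed for bias $b$.

Suppose an agent reaches such a vertex $u$. Until they arrive at another original vertex, the next chunk of $(u,w(u))$ is always available. They perceive its cost as at most $\beta_kc_u+d(w(u))\le\beta_kd(u)<h$. So every edge they take has perceived cost below $h$. The next original vertex $v$ therefore has $d(v)<h$, and getting there from $u$ costs less than $c_u+h<2h$. By induction, the agent pays less than $2nh$ in total.

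The number of cuts made at $u$ is the number of $k\ge1$ with $d(u)<h\le\beta_kd(u)$. Its integral against $dh/h$ is at most $\sum_k\ln\beta_k=\Gamma$. So the total number of cuts has integral at most $(n-1)\Gamma$. It cannot be at least $K+1$ for every $h$ with $0<\ln h\le\Gamma n/(K+1)$, and so one of these values of $h$ works.
\end{proof}

Thus $O(n/\log n)$ cuts give a polynomial cost ratio to a whole population of agents. By Theorem \ref{thm:lower}, that many cuts are needed even for one agent whose bias is known.

\section{Conclusion}

We have shown that a designer who chooses where to cut needs far fewer chunks than one who treats all edges alike. A linear number of cuts in the whole graph is necessary and sufficient for a constant cost ratio. Below that point we found the exact exponential rate of the worst case, and above it we found the excess cost up to a constant factor.

Two gaps remain. When $K\to\infty$ and $K=o(n)$, Theorems \ref{thm:upper} and \ref{thm:lower} differ by a factor of order $\min\{K,n/K\}$. We suspect that the lower bound is the truth, but we have no proof. For many agents, we do not know whether $O(n)$ cuts can give every type a constant ratio simultaneously.

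\begin{thebibliography}{9}

\bibitem{AK} S.~Albers and D.~Kraft. The price of uncertainty in present-biased planning. In \emph{WINE}, 2017. arXiv:1708.07715.

\bibitem{B24} T.~Belova, Y.~Dementiev, F.~V.~Fomin, P.~A.~Golovach, and A.~Ignatiev. How to guide a present-biased agent through prescribed tasks? In \emph{ECAI}, 2024. arXiv:2408.13675.

\bibitem{B26} T.~Belova, Y.~Dementiev, A.~Ignatiev, and D.~Sagunov. Structural approach to guiding a present-biased agent. In \emph{AAAI}, 2026. arXiv:2601.07763.

\bibitem{GILP} N.~Gravin, N.~Immorlica, B.~Lucier, and E.~Pountourakis. Procrastination with variable present bias. In \emph{EC}, 2016. arXiv:1606.03062.

\bibitem{HS} J.~Halpern and A.~Saraf. Chunking tasks for present-biased agents. arXiv:2309.13244, 2023.

\bibitem{KO} J.~Kleinberg and S.~Oren. Time-inconsistent planning: a computational problem in behavioral economics. In \emph{EC}, 2014. arXiv:1405.1254.

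\bibitem{KOR} J.~Kleinberg, S.~Oren, and M.~Raghavan. Planning problems for sophisticated agents with present bias. In \emph{EC}, 2016. arXiv:1603.08177.

\bibitem{Tang} P.~Tang, Y.~Teng, Z.~Wang, S.~Xiao, and Y.~Xu. Computational issues in time-inconsistent planning. In \emph{AAAI}, 2017. arXiv:1411.7472.

\end{thebibliography}

\appendix

\section{Small-Budget Lower Bound}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $A=\lfloor(K+1)^2/n\rfloor$ and $J=K+1+A$. Since $K+1\le n$, we have $A\le K+1$. Hence
\begin{equation}\label{eq:frac}
\frac{A+1}J\ \ge\ \frac12\max\Big\{\frac1{K+1},\ \frac{K+1}n\Big\}.
\end{equation}

Let $k_1,\dots,k_p$ attain the minimum defining $\mu(J)$. Then $p\le J$, since otherwise an entry could be dropped. Also $p\le\mu(J)\ln b$, since $1/g_k\ge1/\ln b$ for all $k$. Let $k_0$ be the largest $k$ with $kg_k\ge g_1$; it depends only on $b$. Every $k_i$ is at most $k_0$, since otherwise replacing $k_i$ by $k_i$ ones would lower the sum.

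Put $x=(n-1-p)/\mu(J)$. We claim that
\begin{equation}\label{eq:claim}
R_b(n,K)\ \ge\ \frac{A+1}{k_0J}\cdot\frac{e^x}b.
\end{equation}
If $x<0$, the right side is below $1$ and there is nothing to prove. Otherwise, let $L_i=\lfloor x/g_{k_i}\rfloor$. Then
\[
1+\sum_i(L_i+1)\le1+p+x\mu(J)=n\qquad\text{and}\qquad\beta_{k_i}^{L_i}\ge\frac{e^x}{\beta_{k_i}}\ge\frac{e^x}b.
\]
If $\sum_{i\in S}k_i\le K$, then $\sum_{i\notin S}k_i\ge J-K=A+1$. So at least $(A+1)/k_0$ indices lie outside $S$. Lemma \ref{lem:chain} and $p\le J$ now give \eqref{eq:claim}.

It remains to estimate $x$. First,
\[
x\ \ge\ \frac{n-2p}{\mu(J)}\ \ge\ \frac n{\mu(J)}-2\ln b.
\]
Second, by \eqref{eq:mu},
\[
\frac n{\mu(K+1)}-\frac n{\mu(J)}\ \le\ \frac{nA}{\mu(K+1)^2\ln b}\ \le\ \frac{\gamma^2nA}{(K+1)^2\ln b}\ \le\ \frac{\gamma^2}{\ln b}.
\]
Thus $x\ge n/\mu(K+1)-O(1)$. Substituting this and \eqref{eq:frac} into \eqref{eq:claim} proves the theorem.
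\end{proof}

\end{document}
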